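\documentclass{amsart}
\usepackage{amssymb}

\title{Dense Egyptian Fractions with Prescribed Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
Every positive rational number has Egyptian fraction representations whose denominators make up an asymptotically best-possible proportion of the integers up to $x$. Martin, who proved this, asked whether the same is true when the denominators are confined to the odd numbers or to some other prescribed set. Under a divisibility condition that is vacuous when the rational is an integer, we show that it is true for every set whose density is of larger order than $\sqrt{\log\log\log x/\log x}$, and that it can fail at this density. More precisely, we bound the number of terms lost by a sum of two explicit quantities, the first with the best-possible constant and the second of the best-possible order.
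\end{abstract}

\maketitle

\section{Introduction}

Sums of distinct unit fractions go back to the scribes of ancient Egypt, and it has been known since Fibonacci that every positive rational number $r$ can be written as such a sum, or Egyptian fraction. Martin \cite{Dense} discovered that the denominators can be made to fill a positive proportion of the integers up to $x$. He later \cite{Denser} obtained representations with
\[
(1-e^{-r})x-O_r\Big(\frac{x\log\log x}{\log x}\Big)
\]
terms, which also follows from a theorem of Croot \cite{CrShort}, and he showed that neither the main term nor the order of the error term can be improved.

Another line of work restricts the denominators to a given set $\Z$. Graham \cite{Gr} characterized the representable rationals for a class of sets with multiplicative structure. For sets with no structure, Croot \cite{CrCol} proved that some class of any finite coloring of the integers greater than $1$ represents $1$, and Bloom \cite{Bl} proved the same for every set of positive upper density. Liu and Sawhney \cite{LS} showed that it suffices for the elements up to $x$ to have reciprocal sum at least $(\log x)^{4/5+\ep}$.

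At the end of \cite{Dense}, Martin proposed combining the two problems. He suggested that a rational satisfying the appropriate local conditions should have representations using a positive proportion of the odd numbers, or of a more general set $\Z$, and perhaps even the best-possible proportion. The aim of this paper is to prove this with no structural assumption on $\Z$, and to find how thin $\Z$ may be.

Write $R(\cS)=\sum_{n\in\cS}1/n$. Let $F_\Z(r,x)$ be the largest cardinality of a set $\cS\subset\Z\cap[1,x]$ with $R(\cS)=r$, or $0$ if there is no such set, and define $T_\Z(r,x)$ in the same way with the condition $R(\cS)\le r$. Thus $T_\Z$ is the trivial upper bound for $F_\Z$, found by taking the largest available denominators. If $\Z$ has density $\delta>0$, then $T_\Z(r,x)\sim\delta(1-e^{-r/\delta})x$. We write $\log_j$ for the $j$-fold iterated logarithm and $\gamma$ for Euler's constant.

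\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $x\ge c$, let $\Z$ be any set of positive integers not exceeding $x$ with $\Lambda=R(\Z)\ge c(\log_2x)^2$, and put
\[
E=e^\gamma\,\frac{x\log_2x}{\log x}+c\,\frac{x\log_2\Lambda}{\Lambda}.
\]
Let $r$ be a rational number with $c/\Lambda\le r\le\Lambda/(c\log_2x)$, and suppose that each prime power dividing the denominator of $r$ divides more than $E$ elements of $\Z$. Then for every $\A\subset\Z$ with $R(\A)\le r$, there is a set $\cS\subset\Z$ with $R(\cS)=r$ and $|\A\setminus\cS|\le E$. In particular,
\[
F_\Z(r,x)\ge T_\Z(r,x)-E.
\]
\end{theorem}

Any fixed $r>0$ lies in the stated range when $x$ is large. Taking $\Z$ to be all the integers up to $x$ recovers the lower bounds of \cite{Dense} and \cite{Denser}, and the error term $O(x\log_2x/\log x)$ persists for every set of positive lower density. It is not enough for the prime powers in the denominator of $r$ to divide one element of $\Z$: the odd numbers together with $4$ do not represent $1/2$. The order of the lower bound on $\Lambda$ is also necessary, by an example of Pomerance \cite[Appendix A]{Bl}. Moreover, both terms of $E$ are needed.

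\begin{theorem}\label{sharp}
Let $x$ be sufficiently large.
\begin{enumerate}
\item[(a)] There is a set $\Z\subset[1,x]$ with $R(\Z)\sim\frac12\log x$ and
\[
T_\Z(1,x)-F_\Z(1,x)\ge(e^\gamma-o(1))\frac{x\log_2x}{\log x}.
\]
\item[(b)] Whenever $(\log_2x)^2\le M\le\frac14\log x$, there is a set $\Z\subset[1,x]$ with $R(\Z)=M+O(1)$ and $T_\Z(1,x)-F_\Z(1,x)\gg x(\log_2M)/M$.
\end{enumerate}
\end{theorem}

The second term of $E$ determines the density at which Martin's prediction ceases to hold for all sets.

\begin{theorem}\label{threshold}
Put $\theta(x)=x\sqrt{\log_3x/\log x}$, and let $Z(x)$ denote the counting function of a set $\Z$ of positive integers.
\begin{enumerate}
\item[(a)] Suppose that $Z(x)/\theta(x)\to\infty$. Let $r$ be a positive rational such that, for all large $x$, each prime power dividing its denominator divides $\gg Z(x)$ elements of $\Z\cap[1,x]$. Then $F_\Z(r,x)\sim T_\Z(r,x)$.
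\item[(b)] There is a set $\Z$ with $Z(x)\asymp\theta(x)$ and $\liminf_{x\to\infty}F_\Z(1,x)/T_\Z(1,x)=0$.
\end{enumerate}
\end{theorem}

For the odd numbers, and for any other residue class, the construction also gives the secondary term. Here the local condition is plainly necessary.

\begin{theorem}\label{classes}
Let $\Z$ consist of the positive integers in a residue class modulo $k$. Let $r$ be a positive rational such that each prime power dividing its denominator divides some element of $\Z$. Then
\[
F_\Z(r,x)=\frac{1-e^{-kr}}k\,x-\frac{1-(1+kr)e^{-kr}}k\,\frac{x\log_2x}{\log x}
+O_{k,r}\Big(\frac{x\sqrt{\log_2x\log_3x}}{\log x}\Big).
\]
\end{theorem}

Martin's construction removes primes from the denominator one at a time and finishes with very smooth numbers, which an arbitrary set need not contain. Instead, we cut nearly all of $\Z$ into pieces, each of which represents almost every rational that its size and least common multiple allow. The basic pieces are dilates of dense sets of products of two primes, and two pieces can be merged when their least common multiples have a large common divisor. A sieve estimate then produces one piece, made of comparatively small integers, that has a large common divisor with the pieces containing most of $\Z$. We take almost all of those pieces that lie in $\A$, and let the distinguished piece supply the rest of $r$.

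Several ingredients have earlier sources. The use of Fourier analysis for unit fractions is due to Croot \cite{CrShort,CrCol}, and we use it with biased random subsets, as Liu and Sawhney \cite{LS} do, to reach all admissible fractions. Lemma \ref{disperse} is a form of an argument of Croot \cite{CrQ}; see also \cite[Section 4]{Denser}. Fourier analysis on a graph of primes is used for semiprime denominators by Li \cite{Li}. To our recollection, Y.~Tang's formalized solution of that problem also passes from a frequency of small energy to a single integer with the help of a small ``fingerprint'' set of primes, as we do in Lemma \ref{energy}. The two examples in Theorem \ref{sharp} elaborate, respectively, on Pomerance's example and on the remark following \cite[Proposition 1.4]{LS}.

Throughout, $x$ is sufficiently large, and
\[
L=\log x,\qquad \ell=\log_2x,\qquad z=L^{250}.
\]
The letters $p,q,v,w$ denote primes. We let $P(n)$ be the greatest prime factor of $n$, with $P(1)=1$, and put $P_2(n)=P(n/P(n))$. For a finite set $\B$, we write $[\B]$ for its least common multiple and $\Pi(\B)=\prod_{p\mid[\B]}(1-1/p)^{-1}$. As usual $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. In a fraction with denominator $v$, the symbol $\bar w$ is the inverse of $w$ modulo $v$. Implied constants are absolute, except in Theorems \ref{threshold}(a) and \ref{classes} and their proofs. We use Mertens' estimates and the prime number theorem, also in fixed progressions, without comment.

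\section{Elementary Lemmas}

For a nonempty finite set $\B$ of positive integers, define the \emph{defect} $\Delta(\B)$ to be the least $\Delta\ge0$ such that every multiple of $1/[\B]$ in the open interval $(\Delta,R(\B)-\Delta)$ equals $R(\cS)$ for some $\cS\subset\B$. If $d\B=\{dn:n\in\B\}$, then $[d\B]=d[\B]$, and so
\begin{equation}\label{dilate}
R(d\B)=R(\B)/d,\qquad\Delta(d\B)=\Delta(\B)/d.
\end{equation}
We first show that sets of small defect can be combined.

\begin{lemma}\label{merge}
Let $\B_1$ and $\B_2$ be disjoint, and put $g=\gcd([\B_1],[\B_2])$. If $R(\B_i)-2\Delta(\B_i)>1/g$ for $i=1,2$, then
\[
\Delta(\B_1\cup\B_2)\le\Delta(\B_1)+\Delta(\B_2)+1/g.
\]
\end{lemma}

\begin{proof}
Write $R_i=R(\B_i)$, $\Delta_i=\Delta(\B_i)$, and $\Delta=\Delta_1+\Delta_2+1/g$. Let $s$ be a multiple of $1/[\B_1\cup\B_2]$ in $(\Delta,R_1+R_2-\Delta)$. We can write $s=s_1+s_2$ with $s_i$ a multiple of $1/[\B_i]$, and we may transfer any multiple of $1/g$ from $s_2$ to $s_1$. Among the endpoints of
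\[
(\Delta_1,R_1-\Delta_1)\quad\text{and}\quad(s-R_2+\Delta_2,s-\Delta_2),
\]
each right endpoint exceeds each left endpoint by more than $1/g$. We may therefore place $s_1$ in both intervals, and then each $s_i$ is represented by a subset of $\B_i$.
\end{proof}

\begin{lemma}\label{group}
Let $\fF$ be a family of disjoint nonempty subsets of $[1,x]$, each satisfying $\Delta(\B)\le R(\B)/8$. Its members can be grouped into unions in such a way that each union $\B$ satisfies
\[
\Delta(\B)\le L^{-3}R(\B)+\sum_{\B_0\in\fF,\ \B_0\subset\B}\Delta(\B_0),
\]
and distinct unions satisfy $\gcd([\B],[\B'])\le L^5/\min\{R(\B),R(\B')\}$. In particular, at most $L$ primes exceeding $L$ divide both $[\B]$ and $[\B']$.
\end{lemma}

\begin{proof}
As long as two sets violate the bound on the greatest common divisor, replace them by their union. We claim that every set arising in this process satisfies
\[
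\Delta(\B)\le2L^{-5}R(\B)\log(xR(\B))+\sum_{\B_0\in\fF,\ \B_0\subset\B}\Delta(\B_0).
\]
This holds initially because $xR(\B)\ge1$. It implies the stated bound on the defect, and hence $\Delta(\B)\le R(\B)/4$, so Lemma \ref{merge} applies at the next step. If the sets merged have reciprocal sums $R_1\le R_2$, the additional term is
\[
1/g<L^{-5}R_1\le2L^{-5}R_1\log\big((R_1+R_2)/R_1\big),
\]
and so the claim is preserved. The last assertion holds because the greatest common divisor is at most $L^5x$.
\end{proof}

The next lemma will limit the number of unions that result.

\begin{lemma}\label{few}
Let $\sigma>0$, and let $\cP_1,\dots,\cP_k$ be sets of primes up to $x$ with $R(\cP_i)\ge\sigma$ and $R(\cP_i\cap\cP_j)\le\sigma^2/(4\ell)$ for $i\ne j$. Then $k\le4\ell/\sigma$.
\end{lemma}

\begin{proof}
Let $f(p)$ be the number of the sets that contain $p$, and put $S=\sum f(p)/p\ge k\sigma$. By the Cauchy--Schwarz inequality,
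\[
S^2\le2\ell\sum_p\frac{f(p)^2}p\le2\ell\Big(S+\frac{k^2\sigma^2}{4\ell}\Big)\le2\ell S+\frac{S^2}2.
\]
Hence $S\le4\ell$.
\end{proof}

Finally, the inverses of a dense set of primes cannot cluster near zero.

\begin{lemma}\label{disperse}
Let $0<\kappa\le1$ and $N\ge8L/\kappa$. Let $v\le x/N$ be a prime, and let $\cP$ be a set of at least $\kappa N$ primes in $(N,2N]$ with $v\notin\cP$. If $v\nmid u$, then at least $\kappa N/2$ elements $w\in\cP$ satisfy $\|u\bar w/v\|>\kappa/(16L)$.
\end{lemma}

\begin{proof}
Put $\delta=\kappa/(16L)$, and assume as we may that $|u|\le v/2$. If $\|u\bar w/v\|\le\delta$, then $aw=u+sv$ for integers $a$ and $s$ with $0<|a|\le\delta v$. Then $|s|\le2\delta N+1/2$, and $w$ divides the nonzero integer $u+sv$, whose absolute value is at most $x$. Each $s$ therefore accounts for at most $L$ primes $w$, giving at most $(4\delta N+2)L\le\kappa N/2$ in all.
\end{proof}

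\section{Products of Two Primes}\label{twosec}

In this section $z/2\le Y\le X$, and $U_0\subset(X,2X]$ and $V_0\subset(Y,2Y]$ are disjoint sets of primes. We are given a set $\G_0\subset[1,x]$ of at least $L^{-6}XY$ products $pq$ with $p\in U_0$ and $q\in V_0$, and we shall find a subset of small defect.

Regard the products as the edges of a bipartite graph. Put $N_v=Y$ for $v\in U_0$ and $N_v=X$ for $v\in V_0$, so that the neighbors of $v$ lie in $(N_v,2N_v]$. For a set $D$ of vertices, put $\mu(D)=\sum_{v\in D}N_v/(XY)$, and note that $\mu(D)\le1$. We begin with a standard passage to an expanding subgraph.

\begin{lemma}\label{expand}
There is a set $W$ of vertices such that:
\begin{enumerate}
\item[(a)] $R(W)\ge L^{-12}$, and each $v\in W$ has at least $L^{-12}N_v$ neighbors in $W$;
\item[(b)] for each nonempty proper subset $D$ of $W$, some $v\in W\setminus D$ has at least $L^{-12}\mu(D)N_v$ neighbors in $D$.
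\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(D)$ be the number of edges inside $D$ divided by $XY$, so that $\nu(D)\le\mu(D)^2/4$. Choose a nonempty $W$ maximizing $\lambda=\nu(W)/\mu(W)^{3/2}$. Then $\lambda\ge L^{-6}$ and $\mu(W)^{1/2}\ge4\lambda$, whence $R(W)\ge\mu(W)/2\ge L^{-12}$.

Split $W$ into two parts of weights $a\le b$. By maximality, the number of edges between the parts, divided by $XY$, is at least
\[
\lambda\big((a+b)^{3/2}-a^{3/2}-b^{3/2}\big)\ge\lambda a(1-2^{-1/2})\mu(W)^{1/2}\ge L^{-12}a.
\]
A single vertex has weight at most $2/z<\mu(W)/2$, so this gives the rest of (a). Since $a\ge ab$, it also shows that at least $L^{-12}\mu(D)\sum_{v\in W\setminus D}N_v$ edges join $D$ to $W\setminus D$, which gives (b).
\end{proof}

Let $\G$ be the set of edges inside $W$, and put $U=W\cap U_0$, $V=W\cap V_0$, and $Q=[\G]=\prod_{v\in W}v$. From now on neighbors are taken in $W$. Part (a) shows that $|U|\ge L^{-12}X$, and that $vN_v\le x$ for all $v\in W$. Define
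\[
\Phi(h)=\sum_{n\in\G}\|h/n\|^2.
\]

\begin{lemma}\label{energy}
Put $J=L^{39}\sqrt{XY}$. Then:
\begin{enumerate}
\item[(a)] $\sum_{h\bmod Q}\exp(-L^{-3}\Phi(h))\le\exp(L^{48})$;
\item[(b)] if $\Phi(h)\le L^{52}$, then $h\equiv k\pmod Q$ for some integer $k$ with $|k|\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use twice the observation that
\begin{equation}\label{inverse}
\|u/(vw)\|=\|u\bar w/v\|\quad\text{when }w\mid u.
\end{equation}

By Lemmas \ref{disperse} and \ref{expand}(a), whenever $v\in W$ and $v\nmid u$, at least $L^{-12}N_v/2$ neighbors $w$ of $v$ satisfy $\|u\bar w/v\|\ge L^{-14}$. Form $V'\subset V$ by selecting each element independently with probability $L^{46}/Y$. For a given $v\in U$ and $u$, Chernoff's inequality shows that at least $L^{33}$ of these neighbors are selected, except with probability at most $\exp(-L^{34}/16)$. There are at most $x^2$ pairs $(v,u\bmod v)$, and $|V'|\le2L^{46}$ with probability at least $1/2$. Fix a set $V'$ for which all these events occur.

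For $v\in U$, let $\G_v$ consist of the edges joining $v$ to $V'$. For $v\in V\setminus V'$, let $\G_v$ consist of all the edges at $v$. These sets partition $\G$, and in both cases
\[
\sum_{w:\,vw\in\G_v}\|u\bar w/v\|^2\ge L^5\qquad(v\nmid u).
\]
Let $\Phi_v(h)$ be the contribution of $\G_v$ to $\Phi(h)$. If $h$ and $h'$ are congruent modulo $Q/v$ but not modulo $v$, then (\ref{inverse}) and the triangle inequality give $\Phi_v(h)^{1/2}+\Phi_v(h')^{1/2}\ge L^{5/2}$. Thus, with the other residues of $h$ fixed, at most one residue modulo $v$ has $\Phi_v(h)<L^5/4$. The sum of $\exp(-L^{-3}\Phi_v(h))$ over the residues modulo $v$ is therefore at most $1+x\exp(-L^2/4)\le1+1/x$.

Apart from the residue modulo $v$, the function $\Phi_v$ involves only the residues at $U$ if $v\in V\setminus V'$, and only those at $V'$ if $v\in U$. Summing first over the residues at $V\setminus V'$, then over those at $U$, and last over those at $V'$, we bound the sum in (a) by $(1+1/x)^xx^{|V'|}\le\exp(L^{48})$.

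For (b), let $a_n$ be the residue of $h$ modulo $n$ of least absolute value. Since $n\le4XY$, at most $L^{52}(4XY/J)^2=16L^{-26}XY$ edges have $|a_n|>J$. Some $p\in U$ lies on at most $16L^{-14}Y$ of them, and hence on at least $L^{-12}Y/2$ edges with $|a_n|\le J$. These $a_n$ are all congruent modulo $p$, so they take at most $2J/X+1\le3L^{39}$ values. Let $k$ be the most frequent value. Then $D=\{w\in W:w\mid h-k\}$ has $\mu(D)\ge L^{-52}$.

Suppose that $D\ne W$. By Lemma \ref{expand}(b), some $v\in W\setminus D$ has at least $L^{-64}N_v$ neighbors in $D$. By Lemma \ref{disperse} and (\ref{inverse}) with $u=h-k$, at least $L^{-64}N_v/2$ of these neighbors $w$ satisfy
\[
\Big\|\frac h{vw}\Big\|\ge\frac{L^{-65}}{16}-\frac J{XY}\ge L^{-66}.
\]
Hence $\Phi(h)\ge L^{-196}z/4>L^{52}$, a contradiction. Therefore $D=W$, that is, $Q\mid h-k$.
\end{proof}

\begin{lemma}\label{semiprime}
We have $\Delta(\G)\le L^{-3}R(\G)$.
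\end{lemma}

\begin{proof}
Let $s=\tau R(\G)$ be a multiple of $1/Q$ with $L^{-3}<\tau<1-L^{-3}$. Form $\cS\subset\G$ by selecting each element independently with probability $\tau$. Since $R(\G)<1$, the number $R(\cS)-s$ is an integer only if it vanishes. The probability that $R(\cS)=s$ is thus
\[
\frac1Q\sum_{h\bmod Q}e(-hs)\prod_{n\in\G}\big(1-\tau+\tau e(h/n)\big).
\]
The identity $|1-\tau+\tau e(t)|^2=1-4\tau(1-\tau)\sin^2\pi t$ shows that each summand has absolute value at most $\exp(-2L^{-3}\Phi(h))$. By Lemma \ref{energy}(a), the summands with $\Phi(h)>L^{52}$ total at most $\exp(L^{48}-L^{49})<1/2$ in absolute value.

By Lemma \ref{energy}(b), each remaining summand has the form
\[
\prod_{n\in\G}e(-\tau k/n)\big(1-\tau+\tau e(k/n)\big)
=\prod_{n\in\G}\Big(1-2\pi^2\tau(1-\tau)\frac{k^2}{n^2}+O\Big(\frac{|k|^3}{n^3}\Big)\Big)
\]
with $|k|\le J$. Its argument is $\ll XY(J/XY)^3=L^{117}/\sqrt{XY}=o(1)$, so its real part is positive. As the summand with $h=0$ equals $1$, the probability is positive.
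\end{proof}

\section{Separated Families}

Call a family of disjoint subsets of $[1,x]$ \emph{separated} if every element of every member has a prime factor exceeding $z$, every member $\B$ satisfies
\[
R(\B)\ge L^{-16}\quad\text{and}\quad\Delta(\B)\le R(\B)/4,
\]
and $\gcd([\B],[\B'])\le z$ for distinct members. A prime exceeding $z$ then divides $[\B]$ for at most one member $\B$. We first show that such families cover most of any given set.

\begin{lemma}\label{first}
Let $\A\subset[1,x]$, and suppose that $P_2(n)>z$ for all $n\in\A$. Then there is a separated family of subsets of $\A$, each with $\Delta(\B)\le2L^{-3}R(\B)$, such that the uncovered elements of $\A$ have reciprocal sum $O(L^{-3})$.
\end{lemma}

\begin{proof}
Write $n=dpq$ with $p=P(n)$ and $q=P_2(n)$. Discard the elements with $p=q$, whose reciprocal sum is $O(L/z)$. Classify the others by $d$ and by the powers of two $X\ge Y$ with $p\in(X,2X]$ and $q\in(Y,2Y]$.

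Suppose that a class has at least $2L^{-6}XY$ unused elements. Every graph has a bipartite subgraph with at least half of its edges, so Section \ref{twosec} applies to the corresponding products $pq$, even if $X=Y$. By Lemmas \ref{expand}(a) and \ref{semiprime} and equation (\ref{dilate}), we obtain a set $\B=d\G$ of unused elements with
\begin{equation}\label{rich}
\Delta(\B)\le L^{-3}R(\B),\qquad\sum_{p\mid[\B],\ p>z}\frac1p\ge L^{-12}.
\end{equation}
Remove $\B$, and repeat for as long as possible. What remains of each class has reciprocal sum at most $2L^{-6}/d$, and these bounds add up to $O(L^{-3})$.

Now group the removed sets by Lemma \ref{group}. Each union has $\Delta(\B)\le2L^{-3}R(\B)$ and satisfies the second inequality in (\ref{rich}). The primes exceeding $z$ that are common to two unions have reciprocal sum at most $L/z$. By Lemma \ref{few}, there are at most $4\ell L^{12}$ unions. Discarding those with $R(\B)<L^{-16}$ costs a further $O(L^{-3})$, and any two of the rest have $\gcd([\B],[\B'])\le L^{21}$.
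\end{proof}

To reach the constant $e^\gamma$, we must lower the bound on $P_2(n)$ from $z$ to nearly $L$. We do so by applying Lemma \ref{first} a second time, on a much smaller scale. Put
\[
K=\exp(\ell^3),\qquad y=(\log K)^{250}=\ell^{750},\qquad\E=\{n\le x:P_2(n)\le yL\}.
\]

\begin{lemma}\label{second}
We have $|\E|\le(e^\gamma\ell+O(\log\ell))x/L$. For every $\A\subset(x/L,x]$, there is a separated family of subsets of $\A$, with $\sum\Delta(\B)\ll1/L$, that covers all but $O(x(\log\ell)/L)$ elements of $\A\setminus\E$.
\end{lemma}

\begin{proof}
Write each $n>1$ as $pm$ with $p=P(n)$. By Rankin's method, the number of $n\le x$ with $m>K$ and $P(m)\le z$ is at most
\begin{equation}\label{rankin}
\sum_{m>K,\ P(m)\le z}\frac xm\le xK^{-1/\ell}\prod_{q\le z}\big(1-q^{-1+1/\ell}\big)^{-1}\le xe^{-\ell^2}\ell^{O(1)}\ll\frac xL.
\end{equation}
Each $m\le K$ arises from at most $\pi(x/m)=(1+O(\ell^3/L))x/(mL)$ integers $n$. The $m$ with $P(m)\le yL$ have reciprocal sum $e^\gamma\log(yL)+O(1)$, which proves the bound on $|\E|$. The $m$ with $yL<P(m)\le z$ and $P_2(m)\le y$ have reciprocal sum $\ll\log y\sum_{L<q\le z}1/q\ll\log\ell$. Hence all but $O(x(\log\ell)/L)$ elements of $\A\setminus\E$ lie in one of the sets
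\begin{align*}
\A'&=\{n\in\A:P(m)>z\},\\
\A''&=\{n\in\A:m\le K,\ yL<P(m)\le z,\ P_2(m)>y\}.
\end{align*}

Apply Lemma \ref{first} to $\A'$. The elements of $\A''$ have $p>x/(KL)$. For each such $p$, apply Lemma \ref{first}, with $K$ in place of $x$, to $\{m:pm\in\A''\}$. This gives sets $\B$ with $R(\B)\ge\ell^{-48}$ and $\Delta(\B)\le2\ell^{-9}R(\B)$. Their defects and the reciprocals of the uncovered $m$ add up to $O(\ell^{-6})$. By (\ref{dilate}), the defects of all the sets $p\B$ and the reciprocals of the uncovered elements of $\A''$ add up to
\[
\ll\ell^{-6}\sum_{x/(KL)<p\le x}\frac1p\ll\frac1L.
\]
Moreover, every element of such a set $\B$ has a prime factor exceeding $yL$, so
\[
\sum_{q\mid[\B],\ q>yL}\frac1q\ge\frac{R(\B)}{1+\log K}\ge\ell^{-52}.
\]

Apply Lemma \ref{group} to the sets $p\B$ together with the sets obtained from $\A'$. Each union has $\Delta(\B)\le R(\B)/4$, and the total defect is still $O(1/L)$. The primes exceeding $yL$ that are common to two unions have reciprocal sum at most $1/y$. By Lemma \ref{few}, at most $4\ell^{53}$ unions contain one of the sets $p\B$. Only these can have reciprocal sum less than $L^{-16}$, and we discard those that do. The remaining family is separated. The uncovered elements of $\A'\cup\A''$ have reciprocal sum $O(1/L)$, so there are $O(x/L)$ of them.
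\end{proof}

We next show that two sets cannot both be large if their least common multiples have only a small common divisor. We use the standard estimate \cite[Theorem III.3.5]{Te}
\begin{equation}\label{sieve}
\#\{n\le t:p\mid n\Rightarrow p\in\cP\}\ll\frac{t\,\Pi(\cP)}{\log2t},
\end{equation}
which holds uniformly for $t\ge1$ and finite sets $\cP$ of primes.

\begin{lemma}\label{count}
Let $\fF$ be a separated family.
\begin{enumerate}
\item[(a)] All but at most $4\ell$ members have $\Pi(\B)\ll\log\ell$, and all but at most $16$ have $\Pi(\B)\le L^{1/3}$.
\item[(b)] For any $M\ge1$, the members with $\Pi(\B)\le M$ satisfy $\sum R(\B)\ll M\ell$ and $\sum|\B|\ll Mx\ell/L$.
\item[(c)] Let $\cH\subset[1,x]$ and $16\le\Gamma\le z$. The members with $\gcd([\B],[\cH])\le\Gamma$ satisfy
\[
\sum R(\B)\ll\frac{L\log_2\Gamma}{\Pi(\cH)},\qquad\sum|\B|\ll\frac{x\log_2\Gamma}{\Pi(\cH)}.
\]
\end{enumerate}
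\end{lemma}

\begin{proof}
Let $\cP_\B$ be the set of primes exceeding $\ell^3$ that divide $[\B]$. Then $\Pi(\B)\ll(\log\ell)\exp R(\cP_\B)$, and distinct members have $R(\cP_\B\cap\cP_{\B'})\le\ell^{-3}\log z\le1/(4\ell)$. Part (a) follows from Lemma \ref{few} with $\sigma=1$ and with $\sigma=\ell/4$.

The first bound in (b) follows by summing $R(\B)\le\Pi(\B)\sum_{p\mid[\B],\,p>z}1/p$. For the second, note that $p=P(n)$ determines the member containing $n$. Applying (\ref{sieve}) to $n/p$ gives
\[
\sum|\B|\ll\sum_{p\le x}\frac{Mx}{p\log(2x/p)}\ll\frac{Mx\ell}L.
\]

For (c), let $\cP$ consist of the primes up to $x$ that either do not divide $[\cH]$ or do not exceed $(\log\Gamma)^2$. Then $\Pi(\cP)\ll L(\log_2\Gamma)/\Pi(\cH)$. Write an element of one of the members $\B$ in question as $n=ms$, where $m$ is its largest divisor composed of primes in $\cP$. Since $P(n)>z\ge\Gamma$, the prime $P(n)$ does not divide $[\cH]$. It therefore divides $m$, and so $m$ determines $\B$. The prime factors of $s$ exceed $(\log\Gamma)^2$ and divide $\gcd([\B],[\cH])$, so for a given $m$ they lie in a set of at most $\log\Gamma$ primes. For a given $m$ we thus have
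\[
\sum s^{-1/2}\le(1-1/\log\Gamma)^{-\log\Gamma}\ll1.
\]
It follows that $\sum R(\B)\ll\sum1/m\le\Pi(\cP)$. By (\ref{sieve}) and partial summation, it also follows that $\sum|\B|\le\sum_n(x/n)^{1/2}\ll\sum_m(x/m)^{1/2}\ll x\Pi(\cP)/L$.
\end{proof}

\begin{lemma}\label{link}
If $\fF$ and $\fH$ are separated families and $16\le\Gamma\le z$, then
\[
\sum_{\substack{\B\in\fF,\ \cH\in\fH\\ \gcd([\B],[\cH])\le\Gamma}}|\B|\,R(\cH)\ll x\log_2\Gamma.
\]
\end{lemma}

\begin{proof}
Any one $\cH$ contributes $O(x\log_2\Gamma)$, by Lemma \ref{count}(c) and the inequality $R(\cH)\le\Pi(\cH)$. Any one $\B$ also contributes $O(x\log_2\Gamma)$, by Lemma \ref{count}(c) applied to $\fH$ and the bound $|\B|\ll x\Pi(\B)/L$ from (\ref{sieve}). By Lemma \ref{count}(a), we may therefore restrict to pairs with $\Pi(\B)\le L^{1/3}$ and $\Pi(\cH)\le L^{1/3}$. By Lemma \ref{count}(b), these contribute $O(x\ell^2L^{-1/3})$.
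\end{proof}

\section{Construction of the Representations}

\begin{proof}[Proof of Theorem \ref{main}]
No implied constant below depends on $c$, which we take to be sufficiently large. Since $\Lambda\le L+1$, we have $1/L\ll1/\Lambda$ and $(\log\ell)/L\ll(\log_2\Lambda)/\Lambda$.

We first decompose the small elements of $\Z$. The integers $n\le x$ with $n>x/L$ or $P_2(n)\le z$ have reciprocal sum $O(\ell^2)$. Applying Lemma \ref{first} to the other elements of $\Z$, we obtain a separated family whose reciprocal sums total $\Lambda-O(\ell^2)$. By Lemma \ref{count}(a) and (b), the members with reciprocal sum less than $r+1$ contribute at most $4\ell(r+1)+O(\ell\log\ell)$ to this total. By our hypotheses on $\Lambda$ and $r$, the remaining members form a family $\fH$ with
\begin{equation}\label{heavy}
\sum_{\cH\in\fH}R(\cH)\ge\frac\Lambda2,\qquad R(\cH)\ge r+1,\qquad\Delta(\cH)\le2L^{-3}\Lambda<\frac1\Lambda.
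\end{equation}

We next decompose the large elements. Let $c_1\le c$ be an absolute constant, to be chosen later. By deleting at most $c_1x/\Lambda+1$ elements from $\A\cap(x/L,x]$, we obtain a set $\A_1$ with $R(\A_1)\le r-c_1/\Lambda$. Let $\A_2$ be the rest of $\Z\cap(x/L,x]$. Lemma \ref{second} provides separated families $\fF_1$ and $\fF_2$ of subsets of $\A_1$ and $\A_2$.

Put $\Gamma=\min\{z,\Lambda^{500}\}$, so that $\Gamma\ge\Lambda^3$ and $\log_2\Gamma\ll\log_2\Lambda$. Apply Lemma \ref{link} to each $\fF_i$ and use (\ref{heavy}). We find a set $\cH\in\fH$ such that the members of $\fF_1\cup\fF_2$ with $\gcd([\B],[\cH])\le\Gamma$ contain $O(x(\log_2\Lambda)/\Lambda)$ integers in all.

The members with $R(\B)<\Gamma^{-1/4}$ contain $O(x/\Lambda)$ integers in all. Indeed, there are no such members if $\Lambda\ge L^{1/2}$. If $\Lambda<L^{1/2}$, then by Lemma \ref{count} those with $\Pi(\B)\le L^{1/3}$ contain $O(x\ell L^{-2/3})$ integers, and there are at most $32$ others, each of size at most $x\Gamma^{-1/4}$.

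Let $\B_1,\dots,\B_k$ be the members of $\fF_1\cup\fF_2$ with
\[
R(\B_j)\ge\Gamma^{-1/4}\quad\text{and}\quad g_j=\gcd([\B_j],[\cH])>\Gamma,
\]
and let $Q$ be the least common multiple of all their elements. We have shown that
\begin{equation}\label{mostdivide}
\#\{n\in\Z\setminus\E:n\nmid Q\}\ll\frac{x\log_2\Lambda}\Lambda.
\end{equation}
By the bound on $|\E|$ in Lemma \ref{second}, at most $E$ elements of $\Z$ fail to divide $Q$. Each prime power in the denominator of $r$ therefore divides $Q$, and so $r$ is a multiple of $1/Q$. Since $k\le\Lambda\Gamma^{1/4}$, we also have
\begin{equation}\label{slack}
\sum_{j=1}^k\Big(\Delta(\B_j)+\frac1{g_j}\Big)\ll\frac1L+\Lambda\Gamma^{-3/4}\ll\frac1\Lambda,
\end{equation}
with an implied constant independent of $c_1$.

We now assemble the representation. Let $\A^*$ consist of the elements of $\A_1$ that divide $Q$ but lie in no $\B_j$. As $r-R(\A^*)$ is a multiple of $1/Q$, we can write
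\[
r-R(\A^*)=r_0+r_1+\dots+r_k,
\]
where $r_0$ is an integer and $r_j$ is a multiple of $1/[\B_j]$ for $j\ge1$. The interval $(\Delta(\B_j),R(\B_j)-\Delta(\B_j))$ has length at least $\Gamma^{-1/4}/2>1/g_j$, so it contains numbers that differ from $r_j$ by a multiple of $1/g_j$. Let $s_j$ be the largest of these if $\B_j\in\fF_1$, and the smallest if $\B_j\in\fF_2$. By the definition of the defect, $s_j=R(\cS_j)$ for some $\cS_j\subset\B_j$.

Since every $g_j$ divides $[\cH]$, the remainder
\[
s=r-R(\A^*)-\sum_{j=1}^ks_j=r_0+\sum_{j=1}^k(r_j-s_j)
\]
is a multiple of $1/[\cH]$. By (\ref{slack}), the sets in $\fF_2$ contribute $O(1/\Lambda)$ to $\sum s_j$, and so
\[
r\ge s\ge r-R(\A_1)-O(1/\Lambda)\ge1/\Lambda
\]
if $c_1$ is large enough. By (\ref{heavy}), we have $s=R(\cS_0)$ for some $\cS_0\subset\cH$. The disjoint union $\cS=\A^*\cup\cS_0\cup\cS_1\cup\dots\cup\cS_k$ then satisfies $R(\cS)=r$.

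Finally, if $\B_j\in\fF_1$ then $|\B_j\setminus\cS_j|\le xR(\B_j\setminus\cS_j)\le x(\Delta(\B_j)+1/g_j)$. Using (\ref{slack}) and the bound $|\A\setminus\A_1|\ll x/\Lambda$, we obtain
\begin{equation}\label{mostused}
\#\{n\in\A\setminus\cS:n\mid Q\}\ll x/\Lambda.
\end{equation}
Together with (\ref{mostdivide}) and the bound on $|\E|$, this gives $|\A\setminus\cS|\le E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(a)]
The $t$ largest elements of $\Z\cap[1,x]$ all exceed $Z(x)-t$, and so
\begin{equation}\label{Tlower}
T_\Z(r,x)\ge\Big\lfloor\frac r{1+r}Z(x)\Big\rfloor.
\end{equation}
We have $\Lambda=R(\Z\cap[1,x])\ge\int_{\sqrt x}^xZ(t)t^{-2}\,dt$, so $\Lambda/\sqrt{L\log\ell}\to\infty$. Hence $E=o(\theta(x))=o(Z(x))$. Theorem \ref{main} therefore applies to $\Z\cap[1,x]$ for large $x$, and (\ref{Tlower}) shows that $E=o(T_\Z(r,x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
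The upper bound follows Martin \cite[Section 3]{Denser}. Suppose that $\cS\subset[1,x]$ contains a multiple of a prime $p>2x/L$, and let $D=x^{1/2+o(1)}$ be the least common multiple of the integers up to $L/2$. The multiples of $p$ contribute $j/(pD)$ to $R(\cS)$ for some integer $0<j<p$, so $p$ divides the denominator of $R(\cS)$. Every representation of $r$ counted by $F_\Z(r,x)$ is therefore drawn from
\[
\Z'=\{n\in\Z:n\le x,\ P(n)\le2x/L\}.
\]
Put $\delta=(1-\ell/L)/k$. For $t\le x$, the number of elements of $\Z'$ up to $t$ is
\[
\frac tk+O(1)-\sum_{2x/L<p\le x}\Big(\frac t{kp}+O(1)\Big)=\delta t+O\Big(\frac xL\Big).
\]
By partial summation, $R(\Z'\cap(\lambda x,x])=\delta\log\lambda^{-1}+O(1/L)$ when $\lambda\le1$ is bounded away from zero. Thus $T_{\Z'}(r,x)=\delta(1-e^{-r/\delta})x+O(x/L)$, and expanding about $\delta=1/k$ gives the two main terms of the theorem.

For the lower bound, note that a prime power dividing one element of $\Z$ divides $\gg x$ elements up to $x$. We may therefore run the proof of Theorem \ref{main} for $\Z\cap[1,x]$, taking $\A\subset\Z'$ with $R(\A)\le r$ and $|\A|=T_{\Z'}(r,x)$. Put $\ep=\sqrt{(\log\ell)/\ell}$. By (\ref{mostused}), it suffices to show that $O(\ep x\ell/L)$ elements of $\Z'$ fail to divide $Q$.

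The set $\N$ counted in (\ref{mostdivide}) has size $O(x(\log\ell)/L)$. In view of (\ref{rankin}), we need consider only the elements $n=pm>x/L$ with $p=P(n)$ and $m\le K$. For these $p>\sqrt x$, and either $m\nmid Q$ or $p\nmid Q$.

If $m\nmid Q$, then $\N$ contains all the integers $mp_1p_2\le x$ with $p_1>p_2>K$ and $p_1p_2\equiv p\pmod k$. There are $\gg x\ell/(mL)\gg\ell\pi(x/m)$ of these, and different $m$ give different integers. This case thus accounts for $O(|\N|/\ell)$ elements $n$.

Now suppose that $p\nmid Q$. The primes in $(x/L^{1+\ep},2x/L]$ account for $O(\ep x\ell/L)$ elements, so we may assume that $t=x/p\ge L^{1+\ep}$. Every prime $q\in(t^{1-\ep/3},t/k]$ exceeds both $yL$ and $\sqrt t$, and $pq$ has at least $t/(2kq)$ multiples in $\Z\cap[1,x]$. These multiples lie in $\N$ and are distinct for different pairs $(p,q)$. Summing over $q$ gives $\gg\ep x/p$ of them for each $p$. This case thus accounts for at most $\sum x/p\ll|\N|/\ep\ll\ep x\ell/L$ elements.
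\end{proof}

\section{Extremal Sets}

In each of the following examples, the largest elements of $\Z$ cannot occur in a representation of $1$.

\begin{proof}[Proof of Theorem \ref{sharp}]
For (a), let $D=x^{1/3+o(1)}$ be the least common multiple of the integers up to $L/3$. If $q^a$ exactly divides $D$ then $q^{a+1}>L/3$, so
\[
\sum_{m\mid D}\frac1m=\prod_{q\le L/3}\frac{1+O(1/L)}{1-1/q}\sim e^\gamma\ell.
\]
Let $\Z$ consist of the integers up to $\sqrt x$ together with the set
\[
\Z_1=\{pm\in(x/L,x]:m\mid D\},
\]
in which necessarily $p>\sqrt x$. Then $|\Z_1|\ge(e^\gamma-o(1))x\ell/L$ and $R(\Z_1)\ll\ell^2/L$, so $T_\Z(1,x)\ge|\Z_1|$. If $\cS\subset\Z$ contains an element $pm$ of $\Z_1$, then the multiples of $p$ contribute $j/(pD)$ to $R(\cS)$ with $0<j\le\sum_{m\mid D}m<p$, and so $R(\cS)\ne1$. Hence $F_\Z(1,x)\le\sqrt x$.

For (b), let $D$ be the product of the primes up to $\frac12\log M$, so that $D\le M^{2/3}$. Let $\Z$ consist of the integers up to $e^M$ together with the set $\Z_1$ of integers $dn\in(x/4,x]$ such that $d\mid D$ and $n$ has no prime factor up to $e^M$. By Buchstab's estimate \cite[Chapter III.6]{Te}, uniformly for $t\ge e^{2M}$, the number of $n\le t$ with no prime factor up to $e^M$ lies between $(1/2-o(1))t/M$ and $(1+o(1))t/M$. Therefore
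\[
|\Z_1|\asymp\frac xM\sum_{d\mid D}\frac1d\asymp\frac{x\log_2M}M,\qquad R(\Z_1)\le\frac{4|\Z_1|}x<\frac1D.
\]
In particular, $R(\Z)=M+O(1)$ and $T_\Z(1,x)\ge|\Z_1|$. If $\cS\subset\Z$ and $R(\cS)=1$, then the denominator of $R(\cS\cap\Z_1)$ has no prime factor exceeding $e^M$, so it divides $D$. This forces $\cS\cap\Z_1$ to be empty, and so $F_\Z(1,x)\le x^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(b)]
Let $D(t)=(\log t)^{1/4+o(1)}$ be the product of the primes up to $\frac14\log_2t$, with $D(t)=1$ for small $t$. For $i=1,3$, let $\N_i$ be the set of integers $n=dm$ such that $d\mid D(n)$ and every prime factor of $m$ is congruent to $i$ modulo $4$. Comparing the powers of each prime, we see that
\begin{equation}\label{common}
\gcd\big([\N_1\cap[1,x]],[\N_3\cap[1,x]]\big)\mid D(x).
\end{equation}

The factorization $n=dm$ becomes unique if we require that $d$ have no prime factor congruent to $i$. The divisors of $D(t)$ with this property have reciprocal sum $\asymp\sqrt{\log_3t}$, as do those of $D(\sqrt t)$. By Landau's theorem, there are $\asymp t/\sqrt{\log t}$ admissible $m\le t$. Hence each $\N_i$ has $\asymp\theta(t)$ elements up to $t$, and for a suitable constant $C$ it has $\asymp\theta(t)$ elements in $(t/C,t]$.

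Choose a sufficiently rapidly increasing sequence of integers $x_j$. Let $\Z$ agree with $\N_1$ on the intervals $(x_j/j,x_j]$ and with $\N_3$ elsewhere. For large $t$, the set $\Z$ agrees with a single $\N_i$ on at least one of $(t/C^2,t/C]$ and $(t/C,t]$. Thus $Z(t)\asymp\theta(t)$.

Let $x=x_j$, suppose that $\cS\subset\Z\cap[1,x]$ has $R(\cS)=1$, and put $\cS'=\cS\cap(x/j,x]$. Then $\cS'\subset\N_1$ and $\cS\setminus\cS'\subset\N_3\cup[1,x_{j-1}]$. By (\ref{common}), the denominator of $R(\cS')=1-R(\cS\setminus\cS')$ divides $D(x)\,x_{j-1}!$, while $R(\cS')\ll j\theta(x)/x$. If $x_j$ is large enough in terms of $j$ and $x_{j-1}$, then this denominator is at most $L^{1/3}$ and $R(\cS')<L^{-1/3}$, so $\cS'$ is empty. Therefore $F_\Z(1,x)\le Z(x/j)\ll\theta(x)/j$, whereas $T_\Z(1,x)\gg\theta(x)$ by (\ref{Tlower}).
\end{proof}

\section{Prospects for Further Results}

Theorems \ref{main} and \ref{sharp} concern the worst case over all sets $\Z$. For an individual set the loss can be smaller, as Theorem \ref{classes} shows, and we have determined it asymptotically only for residue classes. For a general set of positive lower density, (\ref{mostdivide}) and (\ref{mostused}) confine all but $O(x\log_3x/\log x)$ of the loss to $\E$. What remains to be understood is which sets of integers $m$, with prime factors not much larger than $\log p$, have reciprocal sum congruent to zero modulo $p$.

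Theorem \ref{threshold}(b) shows that at or below the density $\sqrt{\log_3x/\log x}$, a positive answer to Martin's question must use more than the size of $\Z$. Some of the sets to which Graham's theorem applies, such as the squares, are far thinner than this, and our results say nothing about them. Lemma \ref{merge} holds for arbitrary sets, so a natural first step would be an analogue of Lemma \ref{semiprime} for products of two prime powers.

\end{document}
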